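\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}

\title{A short proof of the upper bound on the dimension\\ of sparse random graph orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Direct each edge of $\G(n,c/n)$ towards its larger end, and order the vertices by reachability. Gao and Kumar proved that for $1\le c=o(\log n)$ this order has dimension $O(c^4e^c)$ with probability tending to one. We give a short proof of their theorem. It rests on a deterministic fact: a graph in which no vertex set is joined by many edge-disjoint directed paths generates an order of dimension at most 12. The proof gives the bound $O(c^3e^c)$ for all $c\ge1$, and it applies to random bipartite orders as well.
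\end{abstract}

\section{Introduction}

A graph $G$ on a finite set of integers generates a partially ordered set (poset) $P_G$. Every edge is directed from its smaller end to its larger end, and $x\le_{P_G}y$ if $y$ can be reached from $x$ along a directed path. The order generated by the binomial random graph $\G(n,p)$ goes back to Barak and Erd\H{o}s~\cite{BE}, and its dimension was studied for constant $p$ by Albert and Frieze~\cite{AF}. Erd\H{o}s, Kierstead and Trotter~\cite{EKT} considered the order generated by the binomial random bipartite graph $\B(n,n,p)$ with parts $[n]$ and $[2n]\setminus[n]$.

Bollob\'as and Brightwell~\cite{BB} showed that if $\frac45\log n\le pn\le\log n-\log\log n$, then asymptotically almost surely (a.a.s.) $\dim P_{\G(n,p)}$ is $\Omega(e^{pn})$ and $O(e^{pn}\log^3n)$. They asked about the case where $pn$ is a constant greater than one. Gao and Kumar showed that the dimension is then bounded, in spite of the giant component.

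\begin{thm}[Gao and Kumar {\cite[Theorem 12]{GK}}]\label{thm:GK}
If $1\le c=o(\log n)$, then a.a.s.\ $\dim P_{\G(n,c/n)}=O(c^4e^c)$.
\end{thm}

The difficulty is that, even for constant $c$, some elements are comparable to an unbounded number of others. Gao and Kumar collect these elements in a set $S$, and prove that each component of the cover graph of the down-set of $S$ has at most one cycle. This is delicate, because the edges that put an element into $S$ may be the same edges that form the cycles. They separate the two roles by choosing an extremal bicyclic subgraph, selecting well-separated ``trilinks'' in a weighted auxiliary digraph, joining these to $S$ by disjoint paths, and exposing the down-sets and up-sets of the endpoints one after another. We know of no other proof.

In this paper we show that this dependence need not be analysed. A.a.s.\ \emph{every} sufficiently small down-set or up-set has dimension at most 12, so all that matters about the down-set and the up-set of $S$ is their size. The probabilistic work then consists of two union bounds. The lower bounds and the co-sparse estimates of~\cite{GK} are separate results, which we do not revisit.

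\subsection{Preliminaries and notation}

Let $P$ be a finite poset on $V$. For $X\subseteq V$, write $P[X]$ for the induced subposet, $D[X]$ for the set of elements below or equal to a member of $X$, and $U[X]$ for the set of elements above or equal to a member of $X$. We omit the braces when $X$ is a singleton. The set $X$ is a \emph{down-set} if $D[X]=X$ and an \emph{up-set} if $U[X]=X$. A directed path with both ends in such a set stays inside it, so
\begin{equation}\label{eq:induced}
P_G[W]=P_{G[W]}\quad\text{for every down-set or up-set $W$ of $P_G$.}
\end{equation}
Degrees, paths, cycles and components are undirected unless we say otherwise.

A linear extension \emph{reverses} an ordered incomparable pair $(x,y)$ if it puts $y$ before $x$. The \emph{dimension} $\dim P$ is the least $d\ge1$ such that some $d$ linear extensions together reverse all these pairs. Let $f(d)$ be the largest dimension of a poset whose comparability graph has maximum degree at most $d$. We rely on two classical theorems, both of which are also used in~\cite{GK}.

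\begin{thm}[Trotter and Moore~\cite{TM}]\label{thm:TM}
If $G$ is a tree, then $\dim P_G\le3$.
\end{thm}

\begin{thm}[F\"uredi and Kahn~\cite{FK}]\label{thm:FK}
For $d\ge2$, $f(d)=O(d\log^2d)$.
\end{thm}

Subposets will be combined by means of the following standard observation.

\begin{obs}\label{obs:reverse}
Let $W\subseteq V$. Each of the following families of incomparable pairs $(x,y)$ can be reversed by $\dim P[W]$ linear extensions of $P$:
\begin{enumerate}[(a)]
\item those with $x,y\in W$;
\item those with $y\in W$, provided that $W$ is a down-set;
\item those with $x\in W$, provided that $W$ is an up-set.
\end{enumerate}
\end{obs}

\begin{proof}
Take $\dim P[W]$ linear extensions of $P[W]$ that reverse all its incomparable pairs. Each such $L$ extends to a linear extension of $P$. Indeed, the union of $<_L$ and $<_P$ has no directed cycle, since the members of $W$ along it would increase in $L$. This gives (a). For (b), extend each $L$ so that all of $W$ comes first. For (c), extend it so that all of $W$ comes last.
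\end{proof}

\subsection{Main results}

Call a nonempty vertex set $X$ \emph{dense} in $G$ if $G$ contains at least $\frac{18}{17}|X|$ pairwise edge-disjoint directed paths of positive length with both ends in $X$. A set that is dense in a subgraph of $G$ is dense in $G$. We begin with two deterministic statements.

\begin{thm}\label{thm:nodense}
If a graph $H$ has no dense set, then $\dim P_H\le12$.
\end{thm}

\begin{thm}\label{thm:reduction}
Let $G$ be a graph and let $k,s$ be positive integers such that
\begin{enumerate}[(P1)]
\item $|D[X]|\le ks$ and $|U[X]|\le ks$ in $P_G$ whenever $|X|\le s$;
\item $G$ has no dense set of size at most $4k^3(s-1)$.
\end{enumerate}
Then $\dim P_G\le f(2k)+24$.
\end{thm}

For $\G(n,c/n)$ we verify (P1) and (P2) with $k=O(ce^c)$. This gives the following result, which contains Theorem~\ref{thm:GK}. Throughout, $c$ may depend on $n$, logarithms are natural, and implicit constants are absolute.

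\begin{thm}\label{thm:main}
If $1\le c\le n$, then a.a.s.\ $\dim P_{\G(n,c/n)}=O(c^3e^c)$.
\end{thm}

For $\B(n,n,c/n)$ we may take $k=O(c)$, which recovers the upper bound in~\cite[Theorem~10]{GK}.

\begin{thm}\label{thm:bipartite}
If $2\le c\le n$, then a.a.s.\ $\dim P_{\B(n,n,c/n)}=O(c\log^2c)$.
\end{thm}

\noindent{\bf Remark.} Groenland, Montgomery, Nenadov and Sauermann~\cite{GMNS} recently showed that $f(d)\le50d\log d$ for $d\ge5$. With this in place of Theorem~\ref{thm:FK}, our two bounds become $O(c^2e^c)$ and $O(c\log c)$.

\subsection{Connections to earlier arguments}

From Gao and Kumar we keep the plan of applying Theorem~\ref{thm:FK} after removing the elements with many comparabilities. Inequality~\eqref{eq:split} below is a variant of their Theorem~8. They also treat a directed path as a single edge of probability at most $ce^c/n$, as we do. The new ingredient is Theorem~\ref{thm:nodense}, whose point is to cover the graph by \emph{two} down-sets with at most one cycle per component.

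Ne\v{s}et\v{r}il, Ossona de Mendez and Wood~\cite{NOW} used a similar outline to show that $\G(n,c/n)$ has bounded expansion: few vertices are exceptional, and small subgraphs are sparse. Finding long paths of degree-two vertices in a very sparse graph is a standard technique. So is the use of rising factorials to compute the moments of a Yule process, which we imitate in Lemma~\ref{lem:moment}.

\section{Proof of Theorem~\ref{thm:nodense}}

Call a graph \emph{thin} if each of its components has at most one cycle. A thin graph stays thin if we pass to a subgraph, or add a vertex of degree at most one.

\begin{lemma}\label{lem:thin}
If $H$ is thin, then $\dim P_H\le6$.
\end{lemma}

\begin{lemma}\label{lem:cover}
If $H$ has no dense set, then $V(H)$ is the union of two down-sets $A_1,A_2$ of $P_H$ such that $H[A_1]$ and $H[A_2]$ are thin.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nodense}]
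Take $A_1,A_2$ from Lemma~\ref{lem:cover}. Every incomparable pair $(x,y)$ has $y\in A_1$ or $y\in A_2$. By Observation~\ref{obs:reverse}(b), \eqref{eq:induced} and Lemma~\ref{lem:thin}, $\dim P_H\le6+6$.
\end{proof}

Lemma~\ref{lem:thin} is known with the constant 4 (see~\cite{FTW}, or Brightwell's argument in~\cite{GK}), and even with 3 (see~\cite{AS}). The constant 6 takes only a few lines.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
For $d\ge2$, a disjoint union of posets of dimension at most $d$ has dimension at most $d$: concatenate their linear extensions, listing the posets in opposite orders in two of the concatenations. Hence forests generate orders of dimension at most three by Theorem~\ref{thm:TM}, and we may assume that $H$ has exactly one cycle.

Let $a\to b$ be an edge of this cycle. The down-set $A=V(H)\setminus U[b]$ and the up-set $B=V(H)\setminus D[a]$ both induce forests. Every incomparable pair $(x,y)$ has $y\in A$ or $x\in B$, as otherwise $x\le a<b\le y$ in $P_H$. Now apply Observation~\ref{obs:reverse}(b,c) and~\eqref{eq:induced}.
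\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Call a pair $A_1,A_2$ as in the lemma a \emph{cover}, and let $H$ be a counterexample with the fewest vertices. Then $H$ is connected and not thin, so
\[
r:=|E(H)|-|V(H)|\ge1.
\]
If a vertex $v$ had degree one, we could take a cover of $H-v$ and add $v$ to exactly those sets that contain its neighbour, obtaining a cover of $H$. So all degrees are at least two.

A \emph{thread} is a path all of whose vertices have degree two in $H$. A vertex of degree two is a \emph{peak} if both its edges enter it, and a \emph{valley} if both leave it. Peaks and valleys are called \emph{turns}.

\begin{claim}\label{claim:turns}
Every thread contains at most five turns.
\end{claim}

Assume the claim for the moment, and let $Z$ be the set of vertices of degree at least three. Since $\sum_v(\deg v-2)=2r$, we have $1\le|Z|\le2r$. For any $X\supseteq Z$, cutting $H$ at the vertices of $X$ partitions its edges into
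\[
\frac12\sum_{v\in X}\deg v=|X|+r
\]
pieces. Each piece is a path or cycle that starts and ends in $X$ and otherwise avoids $X$. For $X=Z$ there are at most $3r$ pieces, and the interior of each is a thread or is empty. Thus $H$ has at most $15r$ turns.

Now let $X$ consist of $Z$ and all the turns, so that $|X|\le17r$. Every vertex outside $X$ has one entering edge and one leaving edge, and $H$ has no directed cycle. The pieces are therefore directed paths. There are $|X|+r\ge\frac{18}{17}|X|$ of them, so $X$ is dense, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:turns}]
Peaks and valleys alternate along a thread. So a thread $Q$ with at least six turns has five consecutive turns
\[
x_0\nearrow y_1\searrow x_1\nearrow y_2\searrow x_2,
\]
where the $x_i$ are valleys and the $y_i$ are peaks. Note that $D[y_i]$ is the segment of $Q$ from $x_{i-1}$ to $x_i$. By minimality, $H-\{y_1,y_2\}$ has a cover $A_1,A_2$. No edge leaves $y_1$ or $y_2$, so
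\[
A_1'=A_1\cup D[y_1]\quad\text{and}\quad A_2'=A_2\cup D[y_2]
\]
are down-sets of $P_H$, and their union is $V(H)$.

Since $y_2\notin A_1'$, we can delete the vertices of $Q$ from $H[A_1']$ one at a time, moving away from $y_2$ in both directions, so that each has degree at most one when it is deleted. What remains is a subgraph of $H[A_1]$. Hence $H[A_1']$ is thin, and by symmetry so is $H[A_2']$. Thus $H$ has a cover, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}

Let $P=P_G$, $V=V(G)$ and $S=\{v: |D[v]|>k\text{ or }|U[v]|>k\}$. Every incomparable pair $(x,y)$ has $x,y\notin S$, or $y\in S$, or $x\in S$. By Observation~\ref{obs:reverse},
\begin{equation}\label{eq:split}
\dim P\le\dim P[V\setminus S]+\dim P[D[S]]+\dim P[U[S]].
\end{equation}
The first term is at most $f(2k)$. It suffices to show that
\begin{equation}\label{eq:small}
|D[S]|,\ |U[S]|\le4k^3(s-1),
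\end{equation}
for then each of the other two terms is at most 12 by (P2), \eqref{eq:induced} and Theorem~\ref{thm:nodense}.

If $s=1$ then $S$ is empty by (P1), so let $s\ge2$. Splitting a set into parts of size at most $s$, we see from (P1) that for every positive integer $j$,
\begin{equation}\label{eq:grow}
|X|\le js\quad\Longrightarrow\quad|D[X]|,\ |U[X]|\le jks.
\end{equation}
Let $T$ be a maximal set such that the sets $D[t]$, $t\in T$, are pairwise disjoint and have more than $k$ elements each. Any $s$ members of $T$ would violate (P1), so $|T|<s$. If $|D[v]|>k$, then $D[v]$ meets $D[T]$ by maximality, that is, $v\in U[D[T]]$. By~\eqref{eq:grow} there are at most $k^2s$ such $v$. The same argument applies to up-sets, so $|S|\le2k^2s$. One more use of~\eqref{eq:grow} gives $|D[S]|,|U[S]|\le2k^3s$, which implies~\eqref{eq:small}.\qed

\section{Non-bipartite orders: proof of Theorem~\ref{thm:main}}

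Let $p=c/n$. We need one lemma for each of (P1) and (P2).

\begin{lemma}\label{lem:moment}
Fix a nonempty set $X\subseteq[n]$ and an integer $r\ge|X|$. In $P_{\G(n,p)}$, both $\ex\big(|U[X]|^r\big)$ and $\ex\big(|D[X]|^r\big)$ are at most $(2re^c)^r$.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $G$ be a random graph on $[N]$ with independent edges, and let $\lambda=\lambda(N)\ge e$. Suppose that for all $u<v$, the expected number of directed paths from $u$ to $v$ is at most $\lambda/N$. Then a.a.s.\ $G$ has no dense set of size at most $\lambda^{-60}N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With no attempt to optimise constants, set
\[
\lambda=e^{2c},\qquad m=\lambda^{100},\qquad s=\lceil n/m\rceil,\qquad k=\lceil4000\,ce^c\rceil.
\]
It is enough to check (P1) for sets $X$ of size exactly $s$. By Markov's inequality and Lemma~\ref{lem:moment} with $r=\lceil600cs\rceil$,
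\[
\pr\big(|U[X]|>ks\big)\le\Big(\frac{2re^c}{ks}\Big)^r\le e^{-r}\le m^{-3s},
\]
and likewise for $D[X]$. Since $\binom ns\le(em)^s\le m^{2s}$, property (P1) fails with probability at most
\begin{equation}\label{eq:P1}
2\binom ns m^{-3s}\le\frac2{m^s}\le\frac2{ms}\le\frac2n.
\end{equation}

The expected number of directed paths from $u$ to $v$ is
\[
\sum_{j\ge0}\binom{v-u-1}{j}p^{j+1}\le p(1+p)^n\le\frac{ce^c}n\le\frac\lambda n.
\]
Also $k\le\lambda^6$, so
\begin{equation}\label{eq:P2}
4k^3(s-1)\le\lambda^{19}n/m\le\lambda^{-60}n,
\end{equation}
and (P2) holds a.a.s.\ by Lemma~\ref{lem:dense}. By Theorems~\ref{thm:reduction} and~\ref{thm:FK}, a.a.s.
\[
\dim P_{\G(n,p)}\le f(2k)+24=O(k\log^2k)=O(c^3e^c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
By the symmetry $i\mapsto n+1-i$, we need only consider $U[X]$. For $i=1,\dots,n$ in turn, reveal the edges entering $i$. After step $i$ we know
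\[
Y_i=\big|X\cup(U[X]\cap[i])\big|,
\]
where $Y_0=|X|$ and $Y_n=|U[X]|$. At step $i$ this count increases by one if $i\notin X$ and $i$ has a neighbour in $U[X]\cap[i-1]$, and otherwise it is unchanged. Given the earlier steps, an increase has probability at most $pY_{i-1}$.

Let $\phi(y)=y(y+1)\cdots(y+r-1)$. Since $\phi(y+1)-\phi(y)=r\phi(y)/y$, we obtain $\ex\,\phi(Y_i)\le(1+pr)\,\ex\,\phi(Y_{i-1})$. Therefore
\[
\ex(Y_n^r)\le\ex\,\phi(Y_n)\le(1+pr)^n\phi(|X|)\le e^{cr}(2r)^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Fix a set $X$ of size $t$, where $1\le t\le\lambda^{-60}N$, and let $\ell=\lceil18t/17\rceil$. The expected number $\mu$ of directed paths of positive length with both ends in $X$ is at most $t^2\lambda/N$. Edge-disjoint paths appear independently, so by a union bound over families of $\ell$ such paths,
\[
\pr(X\text{ is dense})\le\frac{\mu^\ell}{\ell!}\le\Big(\frac{e\mu}{\ell}\Big)^{\ell}\le\Big(\frac{e\lambda t}N\Big)^{18t/17}.
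\]
The last step uses $\ell\ge18t/17$ and $e\lambda t/N\le1$. Hence the probability that some set of size $t$ is dense is at most
\[
\Big(\frac{eN}t\Big)^t\Big(\frac{e\lambda t}N\Big)^{18t/17}
=\Big(\frac{e^{35}\lambda^{18}t}N\Big)^{t/17}
\le\Big(\frac tN\Big)^{t/170},
\]
because $e^{35}\lambda^{18}\le\lambda^{54}\le(N/t)^{9/10}$. This bound tends to zero for each fixed $t$, and it is at most $e^{-t/3}$ since $t/N\le e^{-60}$. By dominated convergence, its sum over $1\le t\le\lambda^{-60}N$ is $o(1)$.
\end{proof}

\section{Bipartite orders: proof of Theorem~\ref{thm:bipartite}}

Let $p=c/n$ and $N=2n$, and set
\[
\lambda=2c,\qquad m=\lambda^{100},\qquad s=\lceil N/m\rceil,\qquad k=\lceil1+2c+3\log m\rceil.
\]
Then $k\le302\lambda\le\lambda^6$. Fix a set $X$ of size $s$, and let $Y$ be the number of edges meeting $X$. Both $|D[X]|$ and $|U[X]|$ are at most $s+Y$. As $\ex\,e^Y\le(1+(e-1)p)^{sn}\le e^{2cs}$, Markov's inequality gives $\pr(s+Y>ks)\le m^{-3s}$. So (P1) holds a.a.s.\ by~\eqref{eq:P1}, with $N$ in place of $n$.

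Every directed path of positive length is a single edge, and $p=\lambda/N$. So (P2) holds a.a.s.\ by Lemma~\ref{lem:dense} and~\eqref{eq:P2}, again with $N$ in place of $n$. By Theorems~\ref{thm:reduction} and~\ref{thm:FK}, a.a.s.\ $\dim P_{\B(n,n,p)}\le f(2k)+24=O(c\log^2c)$.\qed

\begin{thebibliography}{99}

\bibitem{AS} A.~Abram and A.~Segovia. Dimension of unicycle posets. arXiv:2505.16837, 2025.

\bibitem{AF} M.~H. Albert and A.~M. Frieze. Random graph orders. \emph{Order}, 6:19--30, 1989.

\bibitem{BE} A.~B. Barak and P.~Erd\H{o}s. On the maximal number of strongly independent vertices in a random acyclic directed graph. \emph{SIAM J. Algebraic Discrete Methods}, 5:508--514, 1984.

\bibitem{BB} B.~Bollob\'as and G.~Brightwell. The dimension of random graph orders. In \emph{The Mathematics of Paul Erd\H{o}s II}. Springer, 1997.

\bibitem{EKT} P.~Erd\H{o}s, H.~A. Kierstead and W.~T. Trotter. The dimension of random ordered sets. \emph{Random Structures Algorithms}, 2:253--275, 1991.

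\bibitem{FTW} S.~Felsner, W.~T. Trotter and V.~Wiechert. The dimension of posets with planar cover graphs. \emph{Graphs Combin.}, 31:927--939, 2015.

\bibitem{FK} Z.~F\"uredi and J.~Kahn. On the dimensions of ordered sets of bounded degree. \emph{Order}, 3:15--20, 1986.

\bibitem{GK} P.~Gao and A.~Kumar. The dimension of sparse and co-sparse random graph orders. arXiv:2504.19029, 2025.

\bibitem{GMNS} C.~Groenland, R.~Montgomery, R.~Nenadov and L.~Sauermann. Poset dimension and maximum comparability degree. arXiv:2609.17344, 2026.

\bibitem{NOW} J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez and D.~R. Wood. Characterisations and examples of graph classes with bounded expansion. \emph{European J. Combin.}, 33:350--373, 2012.

\bibitem{TM} W.~T. Trotter and J.~I. Moore. The dimension of planar posets. \emph{J. Combin. Theory Ser. B}, 22:54--67, 1977.

\end{thebibliography}

\end{document}
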